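\documentclass[12pt,draftcls,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}

\begin{document}

\title{A Short Proof of the Secrecy Capacity of the Gaussian Wiretap Channel with Rate-Limited Help}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Loyka and Merhav showed that a rate-limited description of the noise, supplied to the legitimate receiver (Rx), raises the secrecy capacity of the Gaussian wiretap channel by exactly the rate of the description, even if the eavesdropper overhears it. A short proof of this theorem is given. For achievability, a single uncoded symbol is appended to an ordinary wiretap code. It delivers the entire rate gain without error, and its leakage is bounded by a constant that can be made arbitrarily small. The converse is a four-line reduction to the channel without help and needs no single-letterization. One argument covers the degraded, reversely-degraded and non-degraded channels. The same symbol serves for help at the transmitter (Tx), where the converse is obtained from a variance bound instead of the entropy power inequality.
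\end{abstract}

%=====================================================================
\section{Introduction}

The wiretap channel (WTC) of Wyner \cite{Wyner} is the basic model of physical-layer security: a transmitter (Tx) must reach a legitimate receiver (Rx) while revealing almost nothing to an eavesdropper (Ev). Its secrecy capacity was found in \cite{Wyner} for degraded channels, in \cite{CK} for general discrete ones and in \cite{LH} for Gaussian noise. General alphabets and cost constraints are treated in \cite{BL}.

A separate line of work concerns a helper who observes the channel noise and describes it over an error-free link of rate $R_h$. Without a secrecy constraint, such help adds $R_h$ to the Gaussian capacity, whether it goes to the Rx \cite{BLM} or to the Tx \cite{LaMa}. Loyka and Merhav \cite{LM} brought the two models together. Their main theorem states that the secrecy capacity of the Gaussian WTC with Rx help is
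\begin{align}
\label{eq.main}
C_s = C_{s0}+R_h,
\end{align}
where $C_{s0}$ is the secrecy capacity without help, and that this is so even when the help is public. They obtained related results for Tx help, and later extended the theory to non-Gaussian noise and strong secrecy \cite{LM24}.

The achievability proof in \cite{LM} rests on the flash signalling of \cite{BLM}, \cite{LaMa}. During a fraction $\tau$ of the time, the noise is finely quantized and subtracted, and a random code is sent over the channel that remains. This requires high-resolution quantization asymptotics, a coding theorem for the residual noise, a leakage bound for each channel configuration, and the limit $\tau\to0$ after that in the blocklength. The converses use single-letterization for Rx help, and the entropy power inequality for Tx help on the degraded channel.

In the present paper, \eqref{eq.main} is proved without these tools. The flash phase is replaced by \emph{one} channel use, in which the helper reports the quantized noise modulo $L\approx 2^{nR_h}$. The identity $\lfloor m+w\rfloor=m+\lfloor w\rfloor$, for integer $m$, then gives the Rx one of $L$ messages with no error. The Ev learns no more than a single use of a Gaussian channel can carry, however large $L$ is. For the converse, we observe that a code designed for help is itself an admissible input for the no-help coding theorem. Apart from elementary information inequalities, only two classical facts about the channel \emph{without} help are used. Both are also used in \cite{LM}, and they are stated in Section \ref{sec.Rx}.

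The modulo device is not new. Lapidoth and Yan \cite[Sec. 5.2]{LY} used it for the listsize capacity, and Lapidoth, Wang and Yan \cite[Sec. 4]{LWY} used it to place a whole message in one symbol of a feedback scheme. Guo, Draper and Yu \cite{GDY} developed it for relay channels as ``modulo quantization coding'', stressing that it is error-free at any positive power. Its Tx form is a variant of Tomlinson's precoding \cite{Tomlinson}, and error-free transmission below $R_h$ with Tx help appears in \cite{Merhav}. These works have no secrecy constraint. The idea of bounding the leakage by handing the Rx noise to the Ev is taken from \cite{LM}. What is added here is the observation that one modulo symbol settles the secrecy problem, together with the two short converses.

Section \ref{sec.Rx} proves the main theorem. Our Theorem \ref{thm.Rx} contains Theorems 1--3 and Propositions 1, 2 of \cite{LM}. Sections \ref{sec.Tx} and \ref{sec.Ind} treat Tx help and independent help links, and recover Theorems 4--7 and Proposition 3 of \cite{LM}.

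\textit{Notations}: $X^n=(X_1,\dots,X_n)$; $H$, $h$ and $I$ stand for entropy, differential entropy and mutual information, all in bits; $k \bmod L$ lies in $\{0,\dots,L-1\}$; a Markov chain is written $X-Y-Z$.

%=====================================================================
\section{The Wiretap Channel With Rx Help}
\label{sec.Rx}

All configurations are written in the common form
\begin{align}
Y_i=X_i+W_i,\quad Z_i=X_i+V_i,\quad i=1,\dots,n,
\end{align}
where $Y_i$ and $Z_i$ are observed by the Rx and the Ev, and the pairs $(W_i,V_i)$ are i.i.d. copies of $(W,V)$. Thus $V$ always denotes the \emph{total} Ev noise. The channel is degraded if $V=W+D$ with $D$ independent of $W$, and reversely degraded if $W=V+D$ with $D$ independent of $V$.

The channel is called Gaussian if $(W,V)$ is zero-mean jointly Gaussian, with variances\footnote{If $\sigma_W^2=0<\sigma_V^2$, then $C_{s0}=\infty$ and there is nothing to prove.} $\sigma_W^2,\sigma_V^2>0$ and correlation coefficient $r$. The condition $|r|<1$ is the one imposed in \cite{LM} on the non-degraded channel. For the other two configurations, it says that $D$ has positive variance.

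The message $M$ is uniform over $2^{nR_s}$ values and independent of the noise. A possibly stochastic encoder maps it to $X^n$, subject to $\sum_i\E X_i^2\le nP$ with $P>0$. The helper produces a discrete $T=T(W^n)$, or $T=T(W^n,M)$ if it is aware of the message, with $H(T)\le nR_h$. The Rx forms $\hat M$ from $(Y^n,T)$. The secrecy capacity $C_s$ is the supremum of the rates $R_s$ for which, as $n\to\infty$, the following can be met.

\textit{Reliability}: $\Pr\{\hat M\ne M\}\to0$.

\textit{Weak secrecy}: $n^{-1}I(M;Z^nT)\to0$ if the help is non-secure, and $n^{-1}I(M;Z^n)\to0$ if it is secure.

The two facts about the channel without help are as follows.
\begin{enumerate}
\item[(A)] \textit{Direct part of the wiretap coding theorem} (\cite{Wyner}, \cite{CK}; see \cite[Cor. 2]{BL} for general alphabets with cost). Consider a memoryless WTC with input cost $c(\cdot)$ and average budget $\Gamma$. If $U$ is finite-valued, $U-X-(Y,Z)$ and $\E c(X)\le\Gamma$, then the secrecy capacity is at least $I(U;Y)-I(U;Z)$.
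\item[(B)] For the Gaussian WTC, $C_{s0}=\max\{C_1-C_2,0\}$, where $C_1=\frac12\log(1+P/\sigma_W^2)$ and $C_2=\frac12\log(1+P/\sigma_V^2)$ \cite{LH}.
\end{enumerate}

\begin{thm}
\label{thm.Rx}
For any distribution of $(W,V)$ and for secure or non-secure Rx help of rate $R_h$, whether or not the helper is aware of the message,
\begin{align}
C_s\le C_{s0}+R_h.
\end{align}
Equality holds if the channel is Gaussian and either $|r|<1$ or the help is secure.
\end{thm}

\begin{proof}
\textit{Converse}: Let $R_s$ be achievable and $\epsilon>0$. For large $n$, Fano's inequality gives $H(M|Y^nT)\le n\epsilon$, and either form of secrecy gives $I(M;Z^n)\le n\epsilon$. Hence
\begin{align}
nR_s&\le I(M;Y^nT)+n\epsilon\\
&\le I(M;Y^n)+H(T)+n\epsilon\\
\label{eq.c3}
&\le I(M;Y^n)-I(M;Z^n)+nR_h+2n\epsilon\\
\label{eq.c4}
&\le n(C_{s0}+R_h+2\epsilon).
\end{align}
To see \eqref{eq.c4}, regard $n$ channel uses as one use of a new memoryless WTC without help, with cost $\|x^n\|^2$ and budget $nP$. Its codes are codes for the original channel, so its secrecy capacity is at most $nC_{s0}$. The encoder does not see the help, so $(M,X^n)$ is independent of the noise and (A) applies with $U=M$. Letting $\epsilon\to0$ proves the bound.

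\textit{Achievability}: Let $M=(M_1,M_2)$ with independent uniform parts. In the first $n-1$ channel uses, send $M_1$ by a no-help wiretap code of rate $R_1<C_{s0}$ (if $C_{s0}=0$, send zeros and put $R_1=0$). The last channel use carries $M_2\in\{0,\dots,L-1\}$, where $L=\lfloor 2^{nR_h}\rfloor$. Fix $0<a\le\sqrt P$ and define
\begin{align}
\label{eq.q}
\Delta=a/L,\qquad q(y)=\lfloor y/\Delta\rfloor \bmod L.
\end{align}
The input and the help are
\begin{align}
X_n=\Delta M_2,\qquad T=q(W_n).
\end{align}
Since $|X_n|\le a$ and $H(T)\le\log L$, the power and help constraints hold. Since $M_2$ is an integer,
\begin{align}
\label{eq.dec}
q(Y_n)=\lfloor M_2+W_n/\Delta\rfloor \bmod L=(M_2+T)\bmod L,
\end{align}
so the Rx recovers $M_2$ without error.

To bound the leakage when $|r|<1$, write $V_n=\E\{V_n|W_n\}+N$. Here $N$ is Gaussian, independent of $(M_2,W_n)$, with variance $\sigma^2=\sigma_V^2(1-r^2)>0$. Then
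\begin{align}
\label{eq.l1}
I(M_2;Z_nT)&\le I(M_2;Z_n|W_n)\\
\label{eq.l2}
&=h(X_n+N|W_n)-h(N)\\
\label{eq.l3}
&\le\tfrac12\log(1+a^2/\sigma^2),
\end{align}
where \eqref{eq.l1} holds because $T$ is a function of $W_n$, which is independent of $M_2$; \eqref{eq.l2} holds because $X_n$ is determined by $(M_2,W_n)$; and \eqref{eq.l3} is the Gaussian maximum-entropy bound. If the help is secure, only $I(M_2;Z_n)\le\frac12\log(1+a^2/\sigma_V^2)$ is needed, and this holds for every $r$.

The last channel use, with $M_2$ and $T$, is independent of all the earlier ones and of $M_1$. Therefore
\begin{align}
\label{eq.add}
I(M;Z^nT)=I(M_1;Z^{n-1})+I(M_2;Z_nT)=o(n)+O(1),
\end{align}
with $T$ deleted if the help is secure. The rate $n^{-1}((n-1)R_1+\log L)$ tends to $R_1+R_h$, and $R_1$ can be taken arbitrarily close to $C_{s0}$.
\end{proof}

For the degraded Gaussian WTC, (B) gives $C_s=C_1-C_2+R_h$. For any reversely-degraded WTC, $I(M;Y^n)\le I(M;Z^n)$, so \eqref{eq.c3} already gives $C_s\le R_h$. The one case of \cite[Thm. 2]{LM} in which there is no boost is $V=W$ with non-secure help. There $Y^n=Z^n$, so that $nR_s=I(M;Z^nT)+H(M|Y^nT)\le2n\epsilon$ and $C_s=0$.

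Note that \eqref{eq.dec} does not depend on $a$, while \eqref{eq.l3} vanishes as $a\to0$. With $a=\sqrt P/n$, the scheme thus satisfies the strong secrecy constraint $I(M;Z^nT)\to0$ whenever the no-help code does. If $C_{s0}=0$, it attains capacity with zero error, strong secrecy and no code at all.

The scheme reads one noise sample very finely, which the model allows. If a resolution independent of $n$ is preferred, one can use such a symbol once in every $k$ channel uses, with $L=\lfloor2^{kR_h}\rfloor$, and take $k$ large.

Gaussianity entered only through the leakage bound. Non-Gaussian noise, which is the subject of \cite{LM24}, can be handled by the same symbol.

\begin{prop}
Equality holds in Theorem \ref{thm.Rx} whenever $V$ has a conditional density $f(v|w)$ given $W$.
\end{prop}
\begin{proof}
It suffices to show that $I(M_2;Z_nW_n)\to0$ as $a\to0$ with $L$ fixed, since $a$ can then be chosen for each $n$ so that \eqref{eq.add} holds. Given $M_2=m$, the pair $(Z_n,W_n)$ has density $f_m=f(z-m\Delta|w)$ with respect to $dz\,P_W(dw)$. By continuity of translation in $L^1(\mathbb R)$ and dominated convergence in $w$, all the $f_m$ tend to $f$ in $L^1$. With $\bar f=L^{-1}\sum_m f_m$, it follows that
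\begin{align}
\E\big|\Pr\{M_2=m|Z_n,W_n\}-L^{-1}\big|=L^{-1}\|f_m-\bar f\|_1\to0.
\end{align}
Entropy is bounded and continuous on the simplex, so $H(M_2|Z_nW_n)\to\log L$.
\end{proof}

%=====================================================================
\section{The Wiretap Channel With Tx Help}
\label{sec.Tx}

Now let the Tx receive help $S=S(W^n)$ with $H(S)\le nR_h$, so that $X^n$ is a function of $M$, $S$ and private randomness. The help is causal if the part available at time $i$ depends only on $W^i$. It is non-secure if the Ev observes it, in which case secrecy means $n^{-1}I(M;Z^nS)\to0$. The Rx has either the same help ($T=S$) or none ($T$ constant).

\begin{thm}
\label{thm.Tx}
For the Gaussian WTC with $|r|<1$ and Tx help of rate $R_h$, causal or not, secure or not, with or without the same help at the Rx,
\begin{align}
C_s\ge C_{s0}+R_h.
\end{align}
Equality holds if the help is non-secure and the channel is degraded or reversely degraded.
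\end{thm}

\begin{proof}
\textit{Converse}: We use only that the Ev knows $S$ and that $H(S,T)\le nR_h$. Observe that $(M,X^n)$ and $(W^n,V^n)$ are independent given $S$. For large $n$,
\begin{align}
\label{eq.t1}
n(R_s-2\epsilon)&\le H(M|Z^nS)-H(M|Y^nZ^nST)\\
&\le I(M;Y^n|Z^nS)+H(T|S)\\
\label{eq.t3}
&\le h(Y^n|Z^nS)-h(W^n|V^nS)+H(T|S)\\
\label{eq.t4}
&\le h(Y^n|Z^nS)-nh(W|V)+nR_h,
\end{align}
where \eqref{eq.t1} combines secrecy with Fano's inequality; \eqref{eq.t3} holds because $h(Y^n|Z^nSM)\ge h(Y^n|Z^nSMX^n)=h(W^n|V^nS)$; and \eqref{eq.t4} uses $I(W^n;S|V^n)\le H(S)$.

Let $Y_G,Z_G$ be the outputs for an input $X_G\sim\mathcal N(0,P)$ independent of $(W,V)$. Let $\alpha Z_G=\E\{Y_G|Z_G\}$, and denote the mean squared error of this estimate by
\begin{align}
\lambda=(1-\alpha)^2P+\E(W-\alpha V)^2.
\end{align}
Apply the same estimator to the actual outputs. Its error is
\begin{align}
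F_i=Y_i-\alpha Z_i=(1-\alpha)X_i+(W_i-\alpha V_i).
\end{align}
The last two terms are independent given $S$, so their conditional variances add, and $\sum_i\E\,\Var(F_i|S)\le n\lambda$. By the maximum-entropy bound,
\begin{align}
\label{eq.t5}
h(Y^n|Z^nS)\le h\big(F^n-\E\{F^n|S\}\big)\le\frac n2\log(2\pi e\lambda)=nh(Y_G|Z_G).
\end{align}
Since $h(W|V)=h(Y_G|Z_GX_G)$, \eqref{eq.t4} and \eqref{eq.t5} give
\begin{align}
C_s\le I(X_G;Y_G|Z_G)+R_h.
\end{align}
The first term equals $C_1-C_2$ if $X_G-Y_G-Z_G$, and $0$ if $X_G-Z_G-Y_G$. In both cases it is $C_{s0}$.

\textit{Achievability}: Use the scheme of Theorem \ref{thm.Rx}, but let the Tx do the subtraction:
\begin{align}
S=q(W_n),\qquad X_n=\Delta\cdot\big((M_2-S)\bmod L\big).
\end{align}
This help is causal. As in \eqref{eq.dec}, $q(Y_n)=M_2$, so the Rx needs no help. Since $X_n$ is determined by $(M_2,W_n)$ and $|X_n|\le a$, \eqref{eq.l1}--\eqref{eq.add} hold with $S$ in place of $T$.
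\end{proof}

Bounding $h(Y|Z)$ by the error of a linear estimate is a standard step in Gaussian converses, see e.g. \cite{KW}. The variance bound given $S$ is the counterpart of the bound on $h(Y^n|S)$ in \cite{LaMa}. Applying it to $Y^n-\alpha Z^n$, rather than to $Y^n$, is what removes the need for the entropy power inequality.

%=====================================================================
\section{Independent Tx/Rx Help Links}
\label{sec.Ind}

Finally, let the Tx help $S$ and the Rx help $T$ be independent functions of $W^n$, with $H(S)\le nR_{h1}$ and $H(T)\le nR_{h2}$.

\begin{thm}
For the Gaussian WTC with $|r|<1$ and independent help links, causal or not, secure or not,
\begin{align}
C_s\ge C_{s0}+R_{h1}+R_{h2}.
\end{align}
Equality holds if the Ev observes $S$ (with or without $T$) and the channel is degraded or reversely degraded.
\end{thm}
\begin{proof}
The converse of Theorem \ref{thm.Tx} applies with $R_h=R_{h1}+R_{h2}$. For achievability, append two symbols to a no-help code of length $n-2$: that of Theorem \ref{thm.Tx} with $L=\lfloor2^{nR_{h1}}\rfloor$, and that of Theorem \ref{thm.Rx} with $L=\lfloor2^{nR_{h2}}\rfloor$. They involve different noise samples, so $S$ and $T$ are independent and the leakages add as in \eqref{eq.add}.
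\end{proof}

%=====================================================================
\section{Conclusion}

The secrecy capacity formula of Loyka and Merhav follows from two observations. First, $nR_h$ bits of help let a single symbol carry $nR_h$ message bits without error and with bounded leakage. Second, withdrawing the Rx help lowers $I(M;Y^nT)$ by at most $nR_h$, and what remains is governed by the no-help coding theorem. The same symbol and a variance bound give their results for Tx help. For secure Tx help, and for Tx help on the non-degraded channel, $C_{s0}+R_h$ is established only as a lower bound, as in \cite{LM}.

\end{document}
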